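\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{exams}[theo]{Examples}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\HS}{HS}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tsum}{{\textstyle\sum}}
\newcommand{\suk}{\tsum(u_k)}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Proof}{\par\medskip\noindent{\sc Proof: }}
\newcommand{\eop}{\nopagebreak\hspace*{\fill}$\blacksquare$\par\medskip}

\title{\bf The Levy-Steinitz rearrangement theorem\\[1ex]
for Hilbert-Schmidt operators}
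\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The rearrangement theorems of Banaszczyk for nuclear Fr\'echet spaces and of
Bonet and Defant for their duals rest on a version of the Steinitz lemma for
nuclear operators between Hilbert spaces. In this paper we show that the exact
class for this lemma is that of the Hilbert-Schmidt operators: the Steinitz
constant of an operator between Hilbert spaces equals its Hilbert-Schmidt norm
up to an absolute factor. For the identity of $\R^d$ this is the recently
settled conjecture of Bergstr\"om. We deduce that the Levy-Steinitz theorem
holds for all convergent series with terms in a given ellipsoid of $\ell_2$ if
and only if the semiaxes of the ellipsoid are square summable.
\end{abstract}

\section*{Introduction}

Let $\suk$ be a convergent series in a locally convex space $E$. Its domain of
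sums $S(\suk)$ consists of the sums of all its convergent rearrangements.
Write $\Gamma^\bot(\suk)$ for the common kernel of all $x'\in E'$ with
$\sum_k|x'(u_k)|<\infty$. The theorem of Levy \cite{L} and Steinitz \cite{S}
says that for $E=\R^d$
\begin{equation}\label{LS}
  S\bigl(\suk\bigr)=\sum_{k=1}^\infty u_k+\Gamma^\bot\bigl(\suk\bigr)\,.
  \tag{LS}
\end{equation}
In Hilbert space this formula fails, and domains of sums need not even be
convex (see \cite{KK}). It can be saved by restricting the series or the
space. M.I.~Kadets \cite{K} proved it for series in Hilbert space with
$\sum\|u_k\|^2<\infty$. Banaszczyk \cite{B1}, \cite{B2} showed that a
metrizable space satisfies (LS) for all convergent series exactly when it is
nuclear, and Bonet and Defant \cite{BD} found the corresponding result for
(DF)-spaces.

The positive results of \cite{B1} and \cite{BD} come from two lemmas on
embeddings of Hilbert spaces. The lemma of rounding off coefficients needs one
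Hilbert-Schmidt embedding. The permutation lemma needs a product of two, that
is, a nuclear operator. To discuss this gap, define the {\em Steinitz constant}
$\St(T)\in[0,\infty]$ of an operator $T:H\to K$ between Hilbert spaces as the
least $c$ with the following property: whenever $v_1,\dots,v_n$ belong to the
unit ball of $H$ and have sum $0$, there is a permutation $\sigma$ with
\[
  \Big\|\sum_{j=1}^m Tv_{\sigma(j)}\Big\|\le c\quad\text{for }m=1,\dots,n\,.
\]
Banaszczyk's permutation lemma bounds $\St(T)$ by a multiple of the nuclear
norm of $T$. For the identity of $\ell_2^d$ this gives the order $d$, as do the
estimates of Steinitz and of Grinberg and Sevastyanov \cite{GS}. The assertion
that the true order is $\sqrt d$, the Hilbert-Schmidt norm of the identity, is
a conjecture attributed to Bergstr\"om (1931; see \cite{AH} for its history).
It was proved in 2026 in \cite{O}, by adapting the method with which Guo, Fang
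and Lu \cite{GFL} had solved the Koml\'os problem. For a general operator this
yields $\St(T)\le C\|T\|\sqrt{\operatorname{rank}T}$. In another direction,
Banaszczyk's theorem on signed series \cite{B3} and Chobanyan's transference
argument \cite{Cho} give the bound $C(\HS(T)+\|T\|\sqrt{\log n})$, where $\HS$
is the Hilbert-Schmidt norm. The first of these bounds grows with the rank and
the second with the number of vectors, so neither shows that $\St(T)$ is finite
for a single nonnuclear operator.

Our main result removes both dependences:
\begin{quote}\it
There is an absolute constant $C$ such that every operator $T$ between Hilbert
spaces satisfies
\[
  \tfrac12\HS(T)\le\St(T)\le C\,\HS(T)\,.
\]
Moreover, $T$ maps every convergent series to a series satisfying {\rm(LS)} if
and only if $T$ is a Hilbert-Schmidt operator.
\end{quote}

The paper is arranged as follows. Section 1 recalls the scheme of Banaszczyk's
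proof and the theorem of Guo, Fang and Lu, which is the only deep result we
use. In section 2 we estimate the Steinitz constant. The argument does not
depend on \cite{O}, so it also gives another proof of Bergstr\"om's conjecture.
Unlike \cite{O}, we construct the permutation directly, and we obtain no
statement on the choice of signs in a prescribed order. Section 3 contains the
rearrangement theorem. It has the theorems of Kadets and of Banaszczyk as
special cases, and it applies, for example, to all $L_2$-convergent series on
the $N$-dimensional torus whose terms are bounded in a Sobolev space $H^s$ with
$s>N/2$. In section 4 we show that every operator which is not Hilbert-Schmidt
produces a nonconvex domain of sums. In particular, the exponent $N/2$ is
sharp.

\section*{Preliminaries}

All spaces are real, and operators are linear and continuous. For series in
normed spaces we refer to \cite{KK}, and for locally convex spaces we keep the
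notation of \cite{BD}; thus $cs(E)$ is the set of continuous seminorms on $E$.
The closed unit ball of a Hilbert space $H$ is $B_H$. For vectors $x,y$ in
Hilbert spaces, $x\otimes y$ is the operator $h\mapsto\la x,h\ra y$; its
Hilbert-Schmidt norm is $\|x\|\|y\|$. Selfadjoint operators are ordered in the
usual way. Recall that for positive definite operators $A^2\le B^2$ implies
$A\le B$, and that $A\le B$ implies $B^{-1}\le A^{-1}$.

The letter $C$ stands for absolute constants, not always the same, and
$a\lesssim b$ means $a\le Cb$. For $r\in\Z$ we put $[r]:=1+|r|$, so that
$[r+s]\le[r][s]$. The integer part of $x$ is $\lfloor x\rfloor$, and
$\lceil x\rceil:=-\lfloor-x\rfloor$. All probabilities have finite support, and
$\delta_a$ is the point mass at $a$.

\section{On Banaszczyk's lemmas and the Koml\'os problem}

For a convergent series $\suk$ let $S^e(\suk)$ be the set of all limits of
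subsequences of partial sums of its rearrangements, and let $Z_m$ be the set of
all sums $\sum_{k\in I}u_k$ with $I\subset\{m,m+1,\dots\}$ finite. The
following facts are well known (see \cite[Lemma 1.1]{BD}).

\begin{lemma}\label{soft}
For every convergent series $\suk$ in a metrizable locally convex space
\[
  S^e\bigl(\suk\bigr)=\sum_{k=1}^\infty u_k+\bigcap_m\overline{Z_m}
  \qquad\text{and}\qquad
  \Gamma^\bot\bigl(\suk\bigr)=\bigcap_m\overline{\co Z_m}\,.
\]
\end{lemma}

Hence (LS) follows from the two equalities
\begin{equation}\label{two}
  S\bigl(\suk\bigr)=S^e\bigl(\suk\bigr)\,,\qquad
  \bigcap_m\overline{Z_m}=\bigcap_m\overline{\co Z_m}\,.
\end{equation}
In \cite{B1} the first is obtained from the permutation lemma, and the second
by rounding off coefficients (compare \cite[Lemmas 1.3 and 1.4]{BD}). We shall
derive both from the solution of the Koml\'os problem
\cite[Theorem 1.1]{GFL}. An elementary proof, with another constant, is given
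in \cite{KL}; the value of the constant plays no role here.

\begin{theo}[Guo, Fang, Lu]\label{komlos}
Let $\kappa:=3\sqrt{2\pi}$. For all $x_1,\dots,x_n\in\R^d$ with
$\|x_j\|_2\le1$ there are signs $\eps_j=\pm1$ such that
$\|\sum_j\eps_jx_j\|_\infty\le\kappa$.
\end{theo}

The digit by digit argument of Lov\'asz, Spencer and Vesztergombi \cite{LSV}
turns this into a rounding lemma.

\begin{lemma}\label{round}
For $j=1,\dots,n$ let $\pi_j$ be a probability on a set $A_j$ with at most seven
elements, and let $x_{j,a}\in\R^d$, $a\in A_j$, satisfy $\|x_{j,a}\|_2\le1$.
Then there are $a_j\in A_j$ with
\[
  \Big\|\sum_j\Big(x_{j,a_j}-\sum_{a\in A_j}\pi_j(a)x_{j,a}\Big)\Big\|_\infty
  \le7\kappa\,.
\]
\end{lemma}

\Proof
There are only finitely many choices of $(a_j)$, so by approximation we may
suppose that all $\pi_j(a)$ lie in $2^{-r}\Z$ for some $r\ge1$. The number of
$a\in A_j$ for which $2^r\pi_j(a)$ is odd is even. Let $\eta_j$ be $1$ on one
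half of these $a$, $-1$ on the other half, and $0$ elsewhere. Both
$\pi_j\pm2^{-r}\eta_j$ are probabilities with values in $2^{1-r}\Z$. Apply
Theorem \ref{komlos} to the vectors $\frac17\sum_a\eta_j(a)x_{j,a}$. It gives
signs for which the passage to $\pi_j+\eps_j2^{-r}\eta_j$ changes
$\sum_{j,a}\pi_j(a)x_{j,a}$ by at most $7\kappa2^{-r}$ in the maximum norm.
After $r$ such steps all probabilities are point masses.
\eop

The next observation connects the maximum norm with Hilbert-Schmidt norms.

\begin{lemma}\label{basis}
Let $\Phi_\alpha$ be countably many operators from a finite dimensional Hilbert
space $H$ into Hilbert spaces, and let $\omega_\alpha>0$ satisfy
$\sum_\alpha\omega_\alpha^{-2}\le1$. Then $H$ has an orthonormal basis $(e_i)$
such that for all $\alpha$ and $x\in H$
\[
  \|\Phi_\alpha x\|\le\omega_\alpha\HS(\Phi_\alpha)\max_i|\la x,e_i\ra|\,.
\]
\end{lemma}

\Proof
We may suppose that all $\Phi_\alpha\ne0$. The positive operator
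$\Omega:=\sum_\alpha(\omega_\alpha\HS(\Phi_\alpha))^{-2}\Phi_\alpha^*\Phi_\alpha$
has trace at most $1$. If $(e_i)$ consists of eigenvectors of $\Omega$, then
$\la\Omega x,x\ra\le\max_i\la x,e_i\ra^2$.
\eop

\section{The permutation lemma for Hilbert-Schmidt\\ operators}

This section is devoted to the following result.

\begin{theo}\label{main}
Let $T:H\to K$ be an operator between Hilbert spaces.
\begin{itemize}
\item[{\rm(a)}] $\St(T)\le C\HS(T)$, where $C$ is an absolute constant.
\item[{\rm(b)}] $\St(T)\ge\frac12\HS(T)$.
\end{itemize}
\end{theo}

To prove (a) we split $H$ according to the size of $\sum_j\la v_j,y\ra^2$. In a
direction $y$ where this sum is about $2^l$, the partial sums in a random order
vary by about $1$ along a fraction $2^{-l}$ of the vectors. So each part of $H$
has its own scale, and will be controlled on that scale.

Let $H=H_0\oplus\dots\oplus H_L$ be an orthogonal decomposition of a finite
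dimensional Hilbert space, with projections $P_l$; we allow $H_l=\{0\}$. Call a
family $w_1,\dots,w_n\in H$ {\em graded} if $\sum_jw_j=0$ and there are
$z_1,\dots,z_n\in H$ such that for all $l$ and all $y\in H_l$
\begin{itemize}
\item[(G1)] $\|P_lw_j\|\le2$ and $\|P_lz_j\|\le2$ for every $j$,
\item[(G2)] $\sum_j\la w_j,y\ra^2\le2^{l+3}\|y\|^2$ and
  $\sum_j\la z_j,y\ra^2\le2^{l+3}\|y\|^2$,
\item[(G3)] $\sum_j\la z_j,y\ra w_j=2^ly$, provided $l\ge1$.
\end{itemize}

\begin{prop}\label{graded}
Let $(w_j)$ be a graded family, and let $T_l:H_l\to H_l$ be operators with
$\HS(T_l)\le1$. Then there is a permutation $\sigma$ such that
\[
  \Big\|T_lP_l\sum_{j=1}^mw_{\sigma(j)}\Big\|\le C
  \quad\text{for all $l$ and $m$.}
\]
\end{prop}

The spaces $TH_l$ need not be orthogonal, so the bounds for different $l$
cannot simply be added in squares. We get around this by a triangular change of
coordinates.

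\begin{lemma}\label{triang}
Let $\Omega$ be a positive definite operator on $H=H_0\oplus\dots\oplus H_L$.
There are positive definite operators $D_l$ on $H_l$, and operators
$B_l:H\to H_l$ of norm at most $1/2$ which vanish on
$H_l\oplus\dots\oplus H_L$, such that $\sum_l\tr D_l\le4\tr\Omega$ and
\[
  \la\Omega x,x\ra\le\sum_l\bigl\|D_l^{1/2}(P_l+B_l)x\bigr\|^2
  \quad\text{for all }x\in H\,.
\]
\end{lemma}

\Proof
We use induction on $L$. For $L=0$ take $D_0=\Omega$ and $B_0=0$. For $L\ge1$
put $H':=H_0\oplus\dots\oplus H_{L-1}$ and write, with respect to
$H=H'\oplus H_L$,
\[
  \Omega=\begin{pmatrix}\Omega_0&V^*\\V&\Omega_1\end{pmatrix}.
\]
Define
\[
  D_L:=(\Omega_1^2+4VV^*)^{1/2},\qquad B_L|_{H'}:=D_L^{-1}V,\qquad
  \Omega':=\Omega_0-V^*D_L^{-1}V.
\]
From $4VV^*\le D_L^2$ we get $\|B_L\|\le1/2$. Since $\Omega_1\le D_L$,
completing the square gives, for $x'\in H'$ and $y\in H_L$,
\[
  \la\Omega(x'+y),x'+y\ra\le\la\Omega'x',x'\ra+
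  \bigl\|D_L^{1/2}(y+B_Lx')\bigr\|^2.
\]
The choice $y=-B_Lx'$ shows that $\Omega'$ is positive definite. As
$D_L^{-1}\le\Omega_1^{-1}$,
\begin{align*}
  \tr D_L&=\tr(\Omega_1D_L^{-1}\Omega_1)+4\tr(V^*D_L^{-1}V)\\
  &\le\tr\Omega_1+4\tr(V^*D_L^{-1}V)\le4(\tr\Omega-\tr\Omega')\,.
\end{align*}
It remains to apply the induction hypothesis to $\Omega'$.
\eop

Taking Proposition \ref{graded} for granted, we can give the {\sc proof} of
Theorem \ref{main}(a). Let $v_1,\dots,v_n\in B_H$ have sum $0$. We may suppose
that they span $H$ and that $T\ne0$. Put $Q:=\sum_jv_j\otimes v_j$. Let $H_0$ be
the spectral subspace of $Q$ for $[0,2)$, and $H_l$, $l\ge1$, the one for
$[2^l,2^{l+1})$. Apply Lemma \ref{triang} to a positive definite
$\Omega\ge T^*T$ with $\tr\Omega\le2\HS(T)^2$. The operator
$A:=\id+\sum_lB_l$ is invertible, because $\sum_lB_l$ is strictly triangular.
We claim that the family $w_j:=Av_j$ is graded.

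Its sum is $0$. The operator $P_lA=P_l+B_l$ has norm at most $2$, and its
adjoint takes values in $H_0\oplus\dots\oplus H_l$, where $Q\le2^{l+1}$. This
gives (G1) and (G2) for the $w_j$. Next let $l\ge1$, $y\in H_l$ and
$x:=A^{-1}y$. Then $P_ix=0$ for $i<l$, $P_lx=y$, and $P_ix=-B_ix$ for $i>l$.
By induction $\|(P_0+\dots+P_i)x\|^2\le(5/4)^{i-l}\|y\|^2$ for $i\ge l$, and
therefore
\[
  \|2^lQ^{-1}x\|^2\le2^l\la Q^{-1}x,x\ra\le\sum_{i\ge l}2^{l-i}\|P_ix\|^2
  \le\tfrac83\|y\|^2.
\]
Define $z_j$ by $P_0z_j=0$ and
\[
  \la z_j,y\ra:=2^l\la v_j,Q^{-1}A^{-1}y\ra\qquad(y\in H_l,\ l\ge1).
\]
Then $\|P_lz_j\|^2\le8/3$. Furthermore
$\sum_j\la z_j,y\ra^2=4^l\la Q^{-1}x,x\ra\le\frac83\,2^l\|y\|^2$ and
$\sum_j\la z_j,y\ra w_j=2^lAx=2^ly$. This proves the claim.

Use Proposition \ref{graded} with $T_l:=(D_l/\tr D_l)^{1/2}$ for
$H_l\ne\{0\}$. For the resulting permutation, each partial sum
$s=\sum_{j\le m}v_{\sigma(j)}$ satisfies
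\[
  \|Ts\|^2\le\sum_l\tr D_l\,\|T_lP_lAs\|^2\lesssim\sum_l\tr D_l\le8\HS(T)^2.
\]
\eop

We turn to Proposition \ref{graded}. The idea is to place the indices $j$ on a
circle with increasing precision. At level $k$ the circle is $\Z/2^k\Z$, and the
position of each index is still spread over a few neighbouring sites. At each
level one part of the indices is rounded to single sites. The error this makes
in the spaces $H_l$ with $l\ge k$ is almost cancelled by shifting a little mass
of the other indices. At the next level the two parts exchange their roles.

We work with probabilities $\pi$ on $\Z$. For $k\ge0$ and $t\in\Z$ put
\begin{align*}
  F_k(\pi,t)&:=\sum_a\pi(a)\bigl\lfloor2^{-k}(t-a)\bigr\rfloor\,,\\
  M_k(\pi,t)&:=\pi(t+2^k\Z)=F_k(\pi,t)-F_k(\pi,t-1)\,.
\end{align*}
So $F_k(\pi,\cdot)$ is a distribution function of $\pi$ on the circle. Note that
\begin{equation}\label{shift}
  F_k(\delta_a,t)-F_k(\delta_{a+1},t)=
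  \begin{cases}1&\text{if }t\equiv a\pmod{2^k},\\0&\text{otherwise.}\end{cases}
\end{equation}
The passage to the next level is made by the linear map $W$ given by
\[
  W\delta_a:=\tfrac14\delta_{2a-1}+\tfrac12\delta_{2a}+\tfrac14\delta_{2a+1}\,.
\]
On distribution functions it acts by Chaikin's corner cutting rule \cite{Cha}:
for $k\ge1$, as one checks on point masses,
\begin{equation}\label{cut}
\begin{aligned}
  F_k(W\pi,2t)&=\tfrac14F_{k-1}(\pi,t-1)+\tfrac34F_{k-1}(\pi,t)\,,\\
  F_k(W\pi,2t+1)&=\tfrac34F_{k-1}(\pi,t)+\tfrac14F_{k-1}(\pi,t+1)\,.
\end{aligned}
\end{equation}
Consequently
\begin{equation}\label{half}
  M_k(W\pi,t)=\tfrac14M_{k-1}(\pi,\lfloor t/2\rfloor)+
  \tfrac14M_{k-1}(\pi,\lceil t/2\rceil)\,.
\end{equation}

Let $\{1,\dots,n\}=J_0\cup J_1$ be a partition; the subscript of $J$ is always
read modulo $2$. A {\em configuration of level $k$} is a family
$(\pi_j^k)_{j\le n}$ of probabilities on $\Z$, each supported by at most three
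consecutive integers, such that $\pi_j^k$ is a point mass for $j\in J_k$. It
{\em refines} a configuration $(\pi_j^{k-1})$ of level $k-1$ if
$\supp\pi_j^k\subset\supp W\pi_j^{k-1}$ for all $j$. The errors of the
refinement are
\[
  d_j^k(t):=F_k(\pi_j^k,t)-F_k(W\pi_j^{k-1},t)\,.
\]
We also need the indices near $t$, and those available for a correction at $t$:
\begin{align*}
  N_k(t)&:=\bigl\{j\bigm|\supp W\pi_j^{k-1}\subset\{t-7,\dots,t+7\}+2^k\Z\bigr\},\\
  G_k(t)&:=\bigl\{j\in J_{k-1}\bigm|M_{k-1}(\pi_j^{k-1},\lceil t/2\rceil)=1\bigr\}
  \subset N_k(t)\,.
\end{align*}
These two sets depend only on the configuration of level $k-1$. Like the
errors, they have period $2^k$ in $t$.

\begin{lemma}[the ``refinement lemma'']\label{step}
Let $(\pi_j^{k-1})$ be a configuration of level $k-1\ge0$, let $H$ be a finite
dimensional Hilbert space, and $u_1,\dots,u_n\in B_H$. Suppose we are given
countably many families $(\phi_j^\alpha)_{j\le n}$ in Hilbert spaces, countably
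many operators $\Theta_\beta$ on $H$, and positive weights with
$\sum_\alpha\omega_\alpha^{-2}\le1$ and $\sum_\beta\tilde\omega_\beta^{-2}\le1$.
Then there is a refinement $(\pi_j^k)$ such that, for all $t$, $\alpha$, $\beta$
and all $b_j\in H$,
\begin{align}
  \Big\|\sum_jd_j^k(t)\phi_j^\alpha\Big\|&\lesssim\omega_\alpha
  \Big(\sum_{j\in N_k(t)}\|\phi_j^\alpha\|^2\Big)^{1/2},\label{noise}\\
  \Big\|\sum_jd_j^k(t)\Theta_\beta u_j\Big\|&\lesssim\tilde\omega_\beta
  \Big\{\HS\Big(\Theta_\beta-\sum_{j\in G_k(t)}u_j\otimes b_j\Big)+
  \Big(\sum_{j\in G_k(t)}\|b_j\|^2\Big)^{1/2}\Big\}.\label{cancel}
\end{align}
\end{lemma}

\Proof
Put $c:=84\kappa$ and $\lambda:=4c^2$. The correction will be a regularized
least squares solution (compensation by least squares is also the idea of the
Gram-Schmidt walk \cite{BDGL}). For $t=1,\dots,2^k$ let
$Q_t:=\sum_{j\in G_k(t)}u_j\otimes u_j$, and define
$R_t:H\to\ell_2(N_k(t))$ by
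\[
  (R_tx)_j:=\begin{cases}-\la u_j,(Q_t+\lambda)^{-1}x\ra&\text{if }j\in G_k(t),\\
  0&\text{otherwise.}\end{cases}
\]
Then $\|R_t\|\le\sup_{q\ge0}\sqrt q/(q+\lambda)=1/(4c)$. By Lemma \ref{basis}
choose an orthonormal basis $\mathcal E_t$ of $\ell_2(N_k(t))$ for the
operators $\xi\mapsto\sum_j\xi_j\phi_j^\alpha$, and an orthonormal basis
$\mathcal F_t$ of $H$ for the operators
$\lambda\Theta_\beta(Q_t+\lambda)^{-1}$, with the given weights. For
$\xi\in\ell_2(N_k(t))$ put $x:=\sum_j\xi_ju_j$, and let $\Lambda_t\xi$ be the
list of the coordinates
\begin{center}
of $\xi$ in $\mathcal E_t$,\quad of $x$ in $\mathcal F_t$,\quad
of $4cR_tx$ in $\mathcal E_t$,\quad of $4cR_tx$ in the canonical basis.
\end{center}
The linear map $\Lambda_t$ sends each canonical unit vector to a vector of
Euclidean norm at most $2$.

We first round the indices $j\in J_k$. The set $A_j:=\supp W\pi_j^{k-1}$ is
contained in seven consecutive integers. For $a\in A_j$ put
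\[
  e_{j,a}(t):=F_k(\delta_a,t)-F_k(W\pi_j^{k-1},t)\,.
\]
As a function of $a$, this has mean $0$ with respect to $W\pi_j^{k-1}$. By
\eqref{shift} we have $\sum_{t=1}^{2^k}|e_{j,a}(t)|\le6$, and $e_{j,a}(t)=0$
unless $j\in N_k(t)$. Let $x_{j,a}$ be the vector whose $t$-th block,
$t=1,\dots,2^k$, is $e_{j,a}(t)$ times the image under $\Lambda_t$ of the $j$-th
unit vector (and $0$ if $j\notin N_k(t)$). Then $\|x_{j,a}\|_2\le12$. So Lemma
\ref{round} gives $a_j\in A_j$, $j\in J_k$, with
\[
  \|\Lambda_te(t)\|_\infty\le c\quad\text{for all }t\,,
\]
where $e_j(t):=e_{j,a_j}(t)$ for $j\in J_k$ and $e_j(t):=0$ for
$j\in J_{k-1}$. Put $\pi_j^k:=\delta_{a_j}$ for $j\in J_k$, and
\[
  x(t):=\sum_je_j(t)u_j\,,\qquad s(t):=R_tx(t)\,.
\]
We extend $s$ periodically in $t$, and by $0$ to all $j$. All coordinates of
$s(t)$, in $\mathcal E_t$ as well as in the canonical basis, have modulus at
most $1/4$.

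Now let $j\in J_{k-1}$, say $\pi_j^{k-1}=\delta_a$. Then $j\in G_k(t)$ exactly
when $t\equiv2a-1$ or $t\equiv2a\pmod{2^k}$. Define
\[
  \pi_j^k:=W\delta_a+s_j(2a-1)(\delta_{2a-1}-\delta_{2a})+
  s_j(2a)(\delta_{2a}-\delta_{2a+1})\,.
\]
This is a probability because $|s_j(t)|\le1/4$. We have obtained a refinement,
and by \eqref{shift} its errors are $d_j^k(t)=e_j(t)+s_j(t)$ for all $j$.

The vector $e(t)+s(t)$ is supported by $N_k(t)$, and its coordinates in
$\mathcal E_t$ are bounded by $c+1/4$. This gives \eqref{noise}. Moreover,
\[
  \sum_jd_j^k(t)u_j=x(t)-Q_t(Q_t+\lambda)^{-1}x(t)=\lambda(Q_t+\lambda)^{-1}x(t)\,.
\]
By the choice of $\mathcal F_t$, the left side of \eqref{cancel} is therefore
at most $c\,\tilde\omega_\beta\HS(\lambda\Theta_\beta(Q_t+\lambda)^{-1})$. With
$B\xi:=\sum_{j\in G_k(t)}\xi_jb_j$ we have
\[
  \lambda\Theta_\beta(Q_t+\lambda)^{-1}=
  \Big(\Theta_\beta-\sum_{j\in G_k(t)}u_j\otimes b_j\Big)\lambda(Q_t+\lambda)^{-1}
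  -\lambda BR_t\,.
\]
Since $\|\lambda(Q_t+\lambda)^{-1}\|\le1$ and $\|\lambda R_t\|\le c$, this
proves \eqref{cancel}.
\eop

The estimate \eqref{cancel} is useful only if every set $G_k(t)$ is a fair
sample of the whole family. We shall use \eqref{noise} to keep it so. From now
on $(w_j)$, $(z_j)$ and $T_l$ are as in Proposition \ref{graded}, and
\[
  f_j^l:=\tfrac12T_lP_lw_j\,,\qquad g_j^l:=\tfrac12T_lP_lz_j\,.
\]
By (G1) these vectors have norm at most $1$. From (G2) and (G3) we get
\begin{equation}\label{sums}
  \sum_j\|f_j^l\|^2\le2^{l+1},\quad\sum_j\|g_j^l\|^2\le2^{l+1},\quad
  \sum_jw_j\otimes g_j^l=2^{l-1}T_lP_l\,,
\end{equation}
the last equality for $l\ge1$. Let $f_j^{l,k}:=f_j^l$ if
$\|f_j^l\|^2\le2^{l-k}$, and $f_j^{l,k}:=0$ otherwise. Note that
$f_j^{l,k}=f_j^l$ for $k\le l$.

\begin{lemma}\label{levels}
There are a partition $J_0\cup J_1$ and configurations $(\pi_j^k)$, $k\ge0$,
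each refining the preceding one, with $\pi_j^0=\delta_0$ for all $j$, such that
for all $k\ge1$, all $l$ and all $t$:
\begin{itemize}
\item[{\rm(a)}] $\bigl\|\sum_jd_j^k(t)f_j^{l,k}\bigr\|\lesssim[l-k]^3\,2^{-|l-k|/4}$;
\item[{\rm(b)}] if $k>l$, then at most $C[l-k]^4$ indices $j\in N_k(t)$ satisfy
$\|f_j^l\|^2>2^{l-k}$.
\end{itemize}
\end{lemma}

\Proof
Put $\rho:=2^{-1/8}$, $P_l:=0$ for $l>L$, and
\[
  U_k:=\tfrac16\sum_{l\ge k}\rho^{l-k}P_l\,.
\]
Then $\|U_kw_j\|^2\le\frac19(1-\rho^2)^{-1}\le1$ by (G1), and
\begin{equation}\label{U}
  U_k=\rho^{-1}U_{k-1}(\id-P_{k-1})\,.
\end{equation}
By \eqref{sums}, the average over all signs $\eps_j$ of
\[
  \sum_l[l]^{-2}2^{-l}\HS\Big(\sum_j\eps_j(w_j\otimes g_j^l)U_0\Big)^2
\]
is at most $2\sum_{l\ge0}[l]^{-2}\le4$. Fix signs for which this expression is
at most $4$, and let $J_0$ and $J_1$ be the sets where $\eps_j=1$ and
$\eps_j=-1$. For $r\ge0$ and $i\in\Z/2\Z$ define
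\[
  m_j^{l,r}:=\min\bigl\{1,\,2^r\|f_j^l\|^2+\|g_j^l\|^2\bigr\},\qquad
  \psi_j^{l,i}:=\mathbf 1_{J_i}(j)\,w_j\otimes g_j^l\,.
\]
We pass from level $k-1$ to level $k$ by Lemma \ref{step}, applied with
$u_j:=U_kw_j$, with the operators $T_lP_l$ of weight $4[l-k]$, and with the
families
\[
  (m_j^{l,r})_j\ \text{ of weight }4[r][l-k],\qquad
  (f_j^{l,k})_j\ \text{ and }\ (\psi_j^{l,i}U_k)_j\ \text{ of weight }4[l-k].
\]
Here $l$, $r$, $i$ take all their values, and the last families lie in the
Hilbert space of Hilbert-Schmidt operators on $H$. The weights are admissible,
since $\sum_{r\ge0}[r]^{-2}\le2$ and $\sum_{l\in\Z}[l]^{-2}\le3$.

For a family $\phi=(\phi_j)$ write $M_k(\phi,t):=\sum_jM_k(\pi_j^k,t)\phi_j$. We
have $M_k(\pi_j^k,t)=M_k(W\pi_j^{k-1},t)+d_j^k(t)-d_j^k(t-1)$. Hence
\eqref{half} gives, for every vector $y$,
\begin{equation}\label{rec}
  \max_t\bigl\|M_k(\phi,t)-\tfrac12y\bigr\|\le
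  \tfrac12\max_t\|M_{k-1}(\phi,t)-y\|+
  2\max_t\Big\|\sum_jd_j^k(t)\phi_j\Big\|.
\end{equation}

\smallskip\noindent
{\em Step 1: no clustering.} We show that for $k\ge1$ and all $l,r,t$
\begin{equation}\label{mass}
  \sum_{j\in N_k(t)}m_j^{l,r}\lesssim2^{l+r-k}+[r]^2[l-k]^2.
\end{equation}
Fix $l$ and $r$, and put $\mu_k:=\max_tM_k(m^{l,r},t)$. By \eqref{sums},
$\mu_0\le2^{l+r+2}$. By \eqref{half}, the left side of \eqref{mass} is at most
\[
  \sum_{|t'-t|\le7}\ \sum_jM_k(W\pi_j^{k-1},t')\,m_j^{l,r}\le\tfrac{15}2\mu_{k-1}\,.
\]
Since $(m_j^{l,r})^2\le m_j^{l,r}$, it follows from \eqref{noise} and
\eqref{rec} that $\mu_k\le\frac12\mu_{k-1}+C[r][l-k]\sqrt{\mu_{k-1}}$. Thus
$\sqrt{\mu_k}\le\sqrt{\mu_{k-1}/2}+C[r][l-k]$, and by iteration
\[
  \sqrt{\mu_k}\lesssim2^{(l+r-k)/2}+[r]\sum_{q\ge0}2^{-q/2}[l-k+q]
  \lesssim2^{(l+r-k)/2}+[r][l-k]\,.
\]
This holds for all $k\ge0$, and \eqref{mass} follows.

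\smallskip\noindent
{\em Step 2: the case $k>l$.} With $r:=k-l$, the right side of \eqref{mass} is
at most $2[r]^4$. Every index counted in (b) has $m_j^{l,r}=1$, which proves
(b). Also $\|f_j^{l,k}\|^2\le2^{-r}m_j^{l,r}$. So by \eqref{noise} the left side
of (a) is at most $C[r]^32^{-r/2}$.

\smallskip\noindent
{\em Step 3: fair samples.} Fix $l\ge1$, and for $0\le k\le l$ put
\[
  \Delta_k:=\max_{i,t}\HS\Bigl(\bigl(M_k(\psi^{l,i},t)-2^{l-k-2}T_lP_l\bigr)U_k\Bigr).
\]
The choice of the partition and \eqref{sums} give $\Delta_0\le[l]2^{l/2}$. By
\eqref{mass} with $r=0$,
\begin{equation}\label{g}
  \sum_{j\in N_k(t)}\|g_j^l\|^2\lesssim2^{l-k}\qquad(1\le k\le l).
\end{equation}
Apply \eqref{rec} to $\phi_j=\psi_j^{l,i}U_k$ and $y=2^{l-k-1}T_lP_lU_k$. As
$\HS(\phi_j)\le\|g_j^l\|$, we obtain from \eqref{U}, \eqref{noise} and \eqref{g}
that
\[
  \Delta_k\le(2\rho)^{-1}\Delta_{k-1}+C[l-k]2^{(l-k)/2}.
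\]
Since $\sqrt2/(2\rho)=2^{-3/8}<1$, iteration yields
\begin{equation}\label{fair}
  \Delta_k\lesssim[l-k]2^{(l-k)/2}\qquad(0\le k\le l).
\end{equation}

\smallskip\noindent
{\em Step 4: the case $1\le k\le l$.} Put $r:=l-k$ and $u_j=U_kw_j$. For
$j\in J_{k-1}$ the probability $\pi_j^{k-1}$ is a point mass, and so
\[
  \sum_{j\in G_k(t)}u_j\otimes g_j^l=
  M_{k-1}\bigl(\psi^{l,k-1},\lceil t/2\rceil\bigr)U_k\,.
\]
By \eqref{U} and \eqref{fair}, the Hilbert-Schmidt distance of this operator
from $2^{r-1}T_lP_lU_k=\frac1{12}(2\rho)^rT_lP_l$ is at most
$\rho^{-1}\Delta_{k-1}\lesssim[r]2^{r/2}$. Now use \eqref{cancel} for the
operator $T_lP_l$ and $b_j:=12(2\rho)^{-r}g_j^l$. Together with \eqref{g} it
gives
\[
  \Big\|\sum_jd_j^k(t)T_lP_lu_j\Big\|\lesssim[r]^2(2\rho)^{-r}2^{r/2}.
\]
But $T_lP_lu_j=\frac13\rho^rf_j^l$. Hence the left side of (a) is at most
$C[r]^2\rho^{-2r}2^{-r/2}=C[r]^22^{-r/4}$.
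\eop

We can now give the {\sc proof} of Proposition \ref{graded}. It is a chaining
argument with truncation, of a kind familiar from empirical processes (see
\cite{Os}). Take the configurations of Lemma \ref{levels}. Choose $p>L$ so
large that $\|f_j^l\|^2>2^{l-p}$ whenever $f_j^l\ne0$, and pick
$a_j\in\supp\pi_j^p$. Let $\sigma$ order the indices by the residues of the
$a_j$ in $\{0,\dots,2^p-1\}$, ties being broken arbitrarily. Call a family of
integers $(h_j)$ a {\em cut} if for some $t\in\Z$
\[
  h_j\in\bigl\{F_p(\delta_{a_j},t-1),\,F_p(\delta_{a_j},t)\bigr\}
  \quad\text{for all }j\,.
\]
For $-1\le t<2^p$ the difference $F_p(\delta_{a_j},t)-F_p(\delta_{a_j},-1)$ is
$1$ if the residue of $a_j$ is at most $t$, and $0$ otherwise. So the indicator
function of each set $\{\sigma(1),\dots,\sigma(m)\}$ is a difference of two
cuts. It is therefore enough to show that $\|\sum_jh_jf_j^l\|\le C$ for every
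cut and every $l$.

Fix $l$, the cut and its $t$, and put $h_j^k:=F_p(W^{p-k}\pi_j^k,t)$ for
$0\le k\le p$. For $l<k\le p$ let
\[
  I_k:=\bigl\{j\bigm|2^{l-k}<\|f_j^l\|^2\le2^{l-k+1}\bigr\}.
\]
These sets form a partition of $\{j\mid f_j^l\ne0\}$. Since $h_j^0$ does not
depend on $j$ and $\sum_jf_j^l=0$, telescoping gives
\begin{equation}\label{chain}
  \sum_jh_jf_j^l=\sum_{k=1}^p\sum_j(h_j^k-h_j^{k-1})f_j^{l,k}+
  \sum_{k=l+1}^p\ \sum_{j\in I_k}(h_j-h_j^{k-1})f_j^l\,.
\end{equation}
By \eqref{cut}, $h_j^k-h_j^{k-1}$ is a convex combination of the numbers
$d_j^k(t')$, $t'\in\Z$, with coefficients independent of $j$. So by Lemma
\ref{levels}(a) the first double sum has norm at most
$C\sum_{r\in\Z}[r]^32^{-|r|/4}$.

For the second one fix $k$ and $j$. Take the convex hull of
$2^{-k}\supp W\pi_j^{k-1}$ and enlarge it by $2^{-k}$ at both ends. The
resulting closed interval $Y$ has length at most $8\cdot2^{-k}\le4$. It contains
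$2^{-p}\supp W^{p-k+1}\pi_j^{k-1}$, and in particular $2^{-p}a_j$. Hence
$|h_j-h_j^{k-1}|\le5$. If $Y$ misses $2^{-p}t+\Z$, then
$\xi\mapsto\lfloor2^{-p}t-\xi\rfloor$ is constant on $Y$ and
$a_j\not\equiv t\pmod{2^p}$, so that $h_j=h_j^{k-1}$. If $Y$ meets
$2^{-p}t+\Z$, then $j\in N_k(\lfloor2^{k-p}t\rfloor)$. By Lemma
\ref{levels}(b), the second double sum in \eqref{chain} has norm at most
$C\sum_{r\ge1}[r]^42^{-r/2}$.
\eop

Finally we give the {\sc proof} of Theorem \ref{main}(b). Every finite
dimensional subspace $H'$ of $H$ has an orthonormal basis $e_1,\dots,e_d$ for
which the $Te_i$ are pairwise orthogonal. Consider the $e_i$ together with $2d$
copies of $-\frac1{2d}\sum_ie_i$. These vectors lie in $B_H$ and have sum $0$.
In any order, some partial sum contains exactly $d$ of the copies. It has the
form $\frac12\sum_i\pm e_i$, and its image has norm $\frac12\HS(T|_{H'})$.
\eop

Applying Theorem \ref{main}(a) to the vectors
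$\frac12(v_j-\frac1n\sum_iv_i)$ we obtain the permutation lemma in the form in
which it is needed for series.

\begin{cor}\label{perm}
Let $T:H\to K$ be a Hilbert-Schmidt operator and $v_1,\dots,v_n\in B_H$. Then
there is a permutation $\sigma$ such that for $m=1,\dots,n$
\[
  \Big\|\sum_{j=1}^mTv_{\sigma(j)}-\frac mn\sum_{j=1}^nTv_j\Big\|\le C\HS(T)\,.
\]
\end{cor}

\section{The rearrangement theorem}

We call an operator $T$ from a Hilbert space $H$ into a locally convex space $E$
{\em Hilbert-Schmidt} if for each $p\in cs(E)$ there is a Hilbert-Schmidt
operator $T_p$ from $H$ into a Hilbert space such that $p(Tx)\le\|T_px\|$ for
all $x\in H$. For a Hilbert space $E$ this is the usual notion. For a normed
space $E$ it means, by Pietsch's factorization theorem, that $T$ is
$2$-summing.

\begin{theo}\label{rearr}
Let $E$ be a metrizable locally convex space and $T:H\to E$ a Hilbert-Schmidt
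operator. If $(x_k)$ is a bounded sequence in $H$ and the series with terms
$u_k:=Tx_k$ converges in $E$, then
\[
  S\bigl(\suk\bigr)=\sum_{k=1}^\infty u_k+\Gamma^\bot\bigl(\suk\bigr)\,.
\]
In particular, its domain of sums is a closed affine subspace of $E$.
\end{theo}

\Proof
We may suppose that the $x_k$ are orthogonal to $\ker T$. Since $Tx_k\to0$,
every weak limit of a subsequence of $(x_k)$ is then $0$; so $x_k\to0$ weakly.
Let $p\in cs(E)$. By means of its Schmidt representation we can write $T_p=T'V$
with $T'$ Hilbert-Schmidt and $V$ compact. Then $\|Vx_k\|\to0$. Consequently,
for each $\eps>0$ there is $m(p,\eps)$ such that for all $m\ge m(p,\eps)$:
\begin{itemize}
\item[(1)] every finite set $I\subset\{m,m+1,\dots\}$ can be ordered in such a
way that all partial sums of $(u_k)_{k\in I}$ have $p$-distance at most $\eps$
from the segment joining $0$ and $\sum_{k\in I}u_k$;
\item[(2)] every point of $\co Z_m$ has $p$-distance at most $\eps$ from $Z_m$.
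\end{itemize}
Indeed, (1) is Corollary \ref{perm} for $T'$ and the vectors $Vx_k$. As for (2),
a point of $\co Z_m$ is a finite sum $\sum_{k\ge m}t_ku_k$ with $0\le t_k\le1$.
Apply Lemma \ref{round} to the choices between $0$ and $Vx_k$, in the
coordinates that Lemma \ref{basis} provides for $T'$ on the span of these
vectors. This replaces each $t_k$ by $0$ or $1$, with an error in $p$ of at most
$7\kappa\HS(T')\sup_{k\ge m}\|Vx_k\|$.

The sets $Z_m$ decrease, so (2) gives the second equality in \eqref{two}. For
the first one let
\[
  x=\lim_{i\to\infty}s_i\,,\qquad s_i=\sum_{k=1}^{n_i}u_{\tau(k)}\,,
\]
where $\tau$ is a permutation and $n_1<n_2<\cdots$. The least elements of the
blocks $I_i:=\tau(\{n_i+1,\dots,n_{i+1}\})$ tend to infinity. Let $(p_r)$ be an
increasing sequence of seminorms defining the topology of $E$. Choose
$r_i\to\infty$ so slowly that $\min I_i\ge m(p_{r_i},1/r_i)$ for all large $i$,
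and reorder these blocks according to (1). The partial sums which end in the
$i$-th block then have $p_{r_i}$-distance at most $1/r_i$ from the segment
joining $s_i$ and $s_{i+1}$. So the new rearrangement converges to $x$. Thus
\eqref{two} holds, and Lemma \ref{soft} completes the proof.
\eop

We list some special cases. The negative statements among them follow from
Theorem \ref{conv} below.

\begin{exams}\hfill

\smallskip\noindent
1. Let $(\lambda_i)$ be a bounded sequence of positive numbers. Formula (LS)
holds for all convergent series in $\ell_2$ with terms in the ellipsoid
$\{x\mid\sum_ix(i)^2/\lambda_i^2\le1\}$ if and only if
$\sum_i\lambda_i^2<\infty$. The lemmas of \cite{B1} require
$\sum_i\lambda_i<\infty$.

\smallskip\noindent
2. If $\sum\|u_k\|^2<\infty$ in a Hilbert space, then $Te_k:=u_k$ defines a
Hilbert-Schmidt operator on $\ell_2$. So Theorem \ref{rearr} contains the
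Hilbert space case of the theorem of Kadets \cite{K}.

\smallskip\noindent
3. In a nuclear Fr\'echet space each bounded set lies in a bounded Hilbert disc,
and the embedding of the associated Hilbert space is Hilbert-Schmidt. This gives
the theorem of Banaszczyk \cite{B1} for these spaces. In the situation of
\cite[section 2]{BD}, a series which converges in one Hilbert step of an
inductive limit satisfies (LS) in every later step to which the linking map is
Hilbert-Schmidt.

\smallskip\noindent
4. For $s\ge0$ the embedding of the Sobolev space $H^s(\mathbb T^N)$ into
$L_2(\mathbb T^N)$ has the singular numbers $(1+|\nu|^2)^{-s/2}$, $\nu\in\Z^N$.
Hence (LS) holds in $L_2$ for all convergent series with terms bounded in $H^s$
if and only if $s>N/2$. The embedding is nuclear only for $s>N$.
\end{exams}

\section{The converse}

Between Hilbert spaces the hypothesis of Theorem \ref{rearr} cannot be weakened.
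This remains so if one asks only for convexity of the domain of sums, and only
for series which already converge in $H$.

\begin{theo}\label{conv}
Let $T:H\to K$ be an operator between Hilbert spaces which is not
Hilbert-Schmidt. Then there is a convergent series $\tsum(x_k)$ in $H$, with
terms in $B_H$, such that $S\bigl(\tsum(Tx_k)\bigr)$ is not convex.
\end{theo}

The proof combines the splitting pattern of Marcinkiewicz's example (see
\cite{KK}) with the idea, taken from \cite{B2} and \cite[section 3]{BD}, of
keeping all terms in a subgroup which stays away from a given point.

\Proof
We may suppose that $\|T\|\le1$. There is an orthonormal sequence
$(e_i)_{i\ge0}$ such that the $Te_i$ are nonzero, pairwise orthogonal, and
$\sum_i\|Te_i\|^2=\infty$. For compact $T$ this is the Schmidt representation.
Otherwise $T$ is bounded below on an infinite dimensional subspace, and in this
subspace we choose $e_i$ orthogonal to $e_j$ and $T^*Te_j$ for all $j<i$.

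We construct finite families $X_n$, with repetitions allowed, such that
\begin{equation}\label{bessel}
  \Big\|\sum_{x\in X_n}\theta_xx\Big\|\le2\cdot4^{-n}\|\theta\|_2
  \quad\text{for all scalar families }\theta\,.
\end{equation}
Let $X_0$ consist of $e_0$. Given $X_{n-1}$, choose for its members $x$ pairwise
disjoint finite sets $I_x$ of indices not used before, such that the vectors
$y_x:=4^{-n}\sum_{i\in I_x}e_i$ satisfy
\[
  2^{-n}\le\|Ty_x\|\le2^{1-n}.
\]
The {\em children} of $x$ are the vectors $4^{-n}e_i$, $i\in I_x$, and $m$
copies of $(x-y_x)/m$. Their sum is $x$. Let $X_n$ consist of all children of
all members of $X_{n-1}$. If $m=m_n$ is so large that
$\sum_x\|x-y_x\|^2\le16^{-n}m$, then \eqref{bessel} follows from the
Cauchy-Schwarz inequality.

Let $(x_k)$ run through $X_0,X_1,\dots$, each member $x$ being followed by $-x$.
By \eqref{bessel} the terms lie in $B_H$ and the series converges to $0$. Now
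rearrange it: start with $e_0$, and then, for each member $x$ of
$X_0,X_1,\dots$ in turn, write down $-x$ and the children of $x$. Each such
block has sum $0$. For $x\in X_{n-1}$ the images of the partial sums of its block
have norm at most $2\|Tx\|+2\|Ty_x\|\lesssim2^{-n}$. Therefore both $0$ and
$Te_0$ belong to $S(\tsum(Tx_k))$.

Let $G_n$ be the group generated by $X_n$. These groups increase. Put
$a:=e_0/2$, and let $\gamma_n$ be the distance from $Ta$ to $TG_n$; thus
$\gamma_0=\|Ta\|>0$. Every $g\in G_n$ can be written as
\[
  g=g'+\sum_{x\in X_{n-1}}\theta_xx+
  4^{-n}\sum_{x\in X_{n-1}}\sum_{i\in I_x}(q_i-\theta_x)e_i
\]
with $g'\in G_{n-1}$, $|\theta_x|\le1/2$ and $q_i\in\Z$. Put
$b:=\|T(g'+\sum_x\theta_xx-a)\|$. Since $|q_i-\theta_x|\ge|\theta_x|$, the
orthogonality of the $Te_i$ gives $\|T(g-a)\|^2\ge b^2+4^{-n}\|\theta\|_2^2$.
By \eqref{bessel} and the Cauchy-Schwarz inequality,
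\[
  \gamma_{n-1}\le b+8\cdot4^{-n}\|\theta\|_2\le
  (1+64\cdot4^{-n})^{1/2}\,\|T(g-a)\|\,.
\]
Hence $\gamma_n\ge(1+64\cdot4^{-n})^{-1/2}\gamma_{n-1}$, and
$\inf_n\gamma_n>0$. All partial sums of all rearrangements of $\tsum(Tx_k)$ lie
in $\bigcup_nTG_n$. So $Ta$, the midpoint of $0$ and $Te_0$, is not in the
domain of sums.
\eop

Theorems \ref{main}, \ref{rearr} and \ref{conv} together give the
characterization announced in the introduction.

\begin{cor}
For an operator $T:H\to K$ between Hilbert spaces the following are equivalent:
\begin{itemize}
\item[{\rm(1)}] $T$ is a Hilbert-Schmidt operator.
\item[{\rm(2)}] $\St(T)<\infty$.
\item[{\rm(3)}] Every convergent series in $K$ with terms in $T(B_H)$ satisfies
{\rm(LS)}.
\item[{\rm(4)}] For every convergent series $\tsum(x_k)$ in $H$ the series
$\tsum(Tx_k)$ satisfies {\rm(LS)}.
\item[{\rm(5)}] For every convergent series $\tsum(x_k)$ in $H$ the domain of
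sums of $\tsum(Tx_k)$ is convex.
\end{itemize}
\end{cor}

\end{document}
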